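\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title{A characterization of beta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

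\begin{abstract}
Snowden showed that three identities characterize Jacobi sums among complex valued functions on finite abelian groups, and asked what happens over the real numbers and over other coefficient rings. We solve the identities on an arbitrary abelian Lie group. The non-zero holomorphic solutions, subject to a necessary growth condition, are the finite products of beta functions of local fields, Euler's beta function, and two kinds of tropical beta function. We also solve the identities on finite groups with values in any commutative ring: the Jacobi sum is the universal solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Jacobi sums}

For multiplicative characters $\alpha,\beta$ of a finite field $\FF$ of order $q$, put
\[
\JJ(\alpha,\beta)=\frac{1}{q-1}\sum_{x+y=1,\ x,y\in\FF^*}\alpha(x)\beta(y).
\]
Given an abelian group $M$ and a function $J$ on $M\times M$, write $J^*(\alpha,\beta)=J(\alpha,\beta)-\delta(\alpha)-\delta(\beta)$, where $\delta$ is the indicator function of the identity element. Snowden \cite{Sno} considered the following identities, all of which hold for $\JJ$:
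\begin{itemize}
\item[(A)] $J(\alpha,\beta)=J(\beta,\alpha)$.
\item[(B)] $J^*(\alpha,\beta)J^*(\alpha\beta,\gamma)=J^*(\alpha,\beta\gamma)J^*(\beta,\gamma)$.
\item[(C)] $\sum_{\chi\in M}J(\alpha_1\chi,\alpha_2\chi^{-1})J(\alpha_3\chi,\alpha_4\chi^{-1})=J(\alpha_1\alpha_4,\alpha_2\alpha_3)$.
\end{itemize}
He proved that every complex valued solution on a non-trivial finite group is the Jacobi sum of a finite field. In \cite[\S 1.3(c)]{Sno} he asked for an analog over the real numbers, involving the beta function, and for a classification of the solutions valued in a commutative ring. We answer both questions. Exchanging the two factors in (C) shows that (C) implies (A), so we never assume (A).

\subsection{Beta functions}

Let $M$ be a second countable abelian Lie group, and let $G$ be its Pontryagin dual. Thus $G\cong\bR^d\times\bZ^{d'}\times K$ with $K$ compact and metrizable. We give $G$ and $M$ dual Haar measures, using counting measure if $M$ is discrete. The quasi-characters of $G$ form a complex Lie group
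\[
\cM=\Hom(G,\bC^*)\cong\bC^d\times(\bC^*)^{d'}\times\hat K.
\]
Put $V=\Hom(G,\bR)$, and write $|x|^a=e^{a(x)}$ for $a\in V$. The real part $\re\alpha\in V$ of $\alpha\in\cM$ is defined by $|\alpha(x)|=|x|^{\re\alpha}$.

Let $\cC\subset V$ be a non-empty open convex cone, not containing $0$ unless $V=0$, and let $\Omega$ be its intersection with an open ball about $0$. We call $a\in V$ \emph{small} if it lies in $\cC$ and is sufficiently near $0$, and we call $\alpha$ small if $\re\alpha$ is.

\begin{definition}\label{def:jacobi}
A \emph{Jacobi function} for $M$ is a holomorphic function $J(\alpha,\beta)$, defined for $\re\alpha,\re\beta\in\Omega$, that satisfies (B) and (C) whenever all terms are defined. The sum in (C) is read as an integral over $M$. We require that it converge absolutely, and that the integral of the absolute value stay bounded when the real parts of the $\alpha_i$ are confined to a compact set.
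\end{definition}

For finite $M$ this is Snowden's definition. If $\dim M>0$ then $J^*=J$ on the domain of $J$.

An \emph{addition law} on $G$ is an operation $x\oplus y=y\phi(x/y)$, with $\phi\colon G\to G$ measurable, that is commutative and associative almost everywhere. (This makes sense because $(x,y)\mapsto(x/y,x\oplus y)$ preserves Haar measure.) We identify laws that agree almost everywhere. The \emph{beta function} of the law is
\begin{equation}\label{eq:beta}
J(\alpha,\beta)=\int_G\alpha\Big(\frac{t}{\phi(t)}\Big)\,\beta\Big(\frac{1}{\phi(t)}\Big)\,dt .
\end{equation}
The law is \emph{integrable} if, for some cone $\cC$, this converges absolutely for all small $\alpha,\beta$. We call the following examples \emph{basic}.
\begin{enumerate}[(1)]
\item The group $F^*$ of a non-discrete locally compact field $F$, with the addition of $F$. Here $J$ is the beta function of $F$, as in \cite{GGP}.
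\item The group $\bR_{>0}$ with its usual addition. Here $J$ is Euler's function $B(s,s')$.
\item The group $2^{\bZ}$ with $x\oplus y=\max(x,y)$. Here $J(s,s')=\frac{1-2^{-s-s'}}{(1-2^{-s})(1-2^{-s'})}$.
\item The group $\bR_{>0}\times N$, with $N$ any compact metrizable abelian group, where $x\oplus y$ is whichever of $x,y$ has the larger first coordinate. Here $J((s,\chi),(s',\chi'))=\delta(\chi)/s+\delta(\chi')/s'$.
\end{enumerate}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $M$ be an abelian Lie group with dual $G$, and let $J$ be a Jacobi function for $M$.
\begin{enumerate}[(a)]
\item If $M$ is discrete then it is finite.
\item If $\dim M>0$ and $J\ne0$, then there is a unique open subgroup $G'\subset G$, and a unique addition law on $G'$, such that $J(\alpha,\beta)$ is the beta function of $G'$ evaluated at the restrictions of $\alpha$ and $\beta$, for all small $\alpha,\beta$. The group $G'$ with this law is isomorphic to a finite (possibly empty) product of basic examples.
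\end{enumerate}
Conversely, every function described in {\rm(b)} is a Jacobi function for a suitable $\Omega$.
\end{theorem}

For finite groups we can allow any coefficients.

\begin{theorem}\label{thm:ring}
Let $M$ be a finite abelian group of order $m\ge2$, let $\Lambda$ be a non-zero commutative ring, and let $J\colon M\times M\to\Lambda$ satisfy {\rm(B)} and {\rm(C)}. Then $M$ is isomorphic to the character group of $\FF^*$ for a finite field $\FF$, say of characteristic $p$. Fix such an isomorphism, and let $\Theta$ be the subring of $\bZ[1/m,\zeta_m]$ fixed by $\zeta_m\mapsto\zeta_m^p$. Then $J=h\circ\JJ$ for a unique ring homomorphism $h\colon\Theta\to\Lambda$.
\end{theorem}

Here is an outline of the proof of Theorem~\ref{thm:main}. Following \cite{Sno}, we take a Fourier transform to obtain an addition law. This law is only measurable, and the main task is to make it continuous. When $J$ vanishes on no component of its domain, we write $J(\alpha,\beta)=\Gamma(\alpha)\Gamma(\beta)/\Gamma(\alpha\beta)$, and prove that $\Gamma$ is the Mellin transform of a bounded ``additive character'' $\psi$. The translates of $\psi$ are dense in a locally compact semi-ring, which we split into semi-fields. In general this determines the law modulo a compact subgroup, and a separate argument shows that the subgroup can only enter as in example (4).

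\subsection{Remarks}

(a) For $G=\bR_{>0}$ and positive real parts, the theorem says that the non-zero solutions are $\lambda B(\lambda s,\lambda s')$ with $\lambda>0$, together with their limit $1/s+1/s'$. In this case (C) is Barnes' first lemma \cite{Bar}.

(b) The boundedness condition in Definition~\ref{def:jacobi} cannot be dropped. By analytic continuation in $\lambda$, the function $\lambda B(\lambda s,\lambda s')$ satisfies (B) and (C) whenever $\re\lambda>0$.

(c) Analogs of Barnes' lemma over finite and non-archimedean fields are due to Helversen-Pasotto \cite{HP} and Li \cite{Li}; see \cite{GK} for a related pentagon identity. We know of no earlier converse for infinite groups. Bohnenblust \cite{Boh} classified the homogeneous associative operations on $\bR_{>0}$ under a monotonicity hypothesis, and Siehler \cite{Sie} built finite fields from the pentagon equation much as in \cite{Sno}. Our use of the space of semi-characters follows the theory of convolution measure algebras \cite{Tay}. The formula for addition in \S\ref{s:ring} resembles the one Raynaud \cite{Ray} used for group schemes.

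(d) We do not treat locally compact groups $M$ other than Lie groups, for which $\cM$ is not a complex manifold. Nor do we address Snowden's third question, about finite rings.

\section{Jacobi functions valued in a ring}\label{s:ring}

In this section we prove Theorem~\ref{thm:ring}. Call a commutative ring \emph{connected} if it has exactly two idempotents. For a connected $\Lambda$-algebra $A$, put $F(A)=\Hom(M,A^*)\sqcup\{0\}$, regarded as a set of functions $M\to A$ under pointwise multiplication.

\begin{lemma}\label{lem:FA}
If $\Hom(M,A^*)$ is non-trivial then $F(A)$ is a field, with addition given on non-zero elements by
\begin{equation}\label{eq:plus}
(x\oplus y)(\omega)=\sum_{\alpha\beta=\omega}J(\alpha^{-1},\beta^{-1})x(\alpha)y(\beta).
\end{equation}
\end{lemma}

\begin{proof}
For arbitrary functions $x,y\colon M\to A$, define $x\cdot y$ by the right side of \eqref{eq:plus} with $J^*$ in place of $J$. This bilinear product is commutative and associative by (A) and (B). Hence so is $x\oplus y=x+y+x\cdot y$, which has identity element $0$. If $x$ and $y$ are homomorphisms then this operation agrees with \eqref{eq:plus}, and (C) shows that $z=x\oplus y$ satisfies $z(\omega)z(\omega')=z(\omega\omega')$. As $z(1)$ is idempotent, $z\in F(A)$. The distributive law is clear, so $F(A)$ is a semi-ring whose non-zero elements are invertible. Take $x\ne0,1$ in $F(A)$. The element $s=1\oplus x\oplus\dots\oplus x^{m-1}$ satisfies $xs=s$, so $s=0$. Thus $1$ has an additive inverse.
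\end{proof}

\begin{lemma}
The integer $m$ is a unit in $\Lambda$.
\end{lemma}

\begin{proof}
Otherwise $\Lambda$ maps to an infinite field $L$ whose characteristic divides $m$. For $A=L[\epsilon]/(\epsilon^2)$, the group $\Hom(M,A^*)$ contains $\Hom(M,L)$ and so is infinite. But the field $F(A)$ has at most $m$ solutions of $x^m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Let $\Theta(M)$ be the ring generated by symbols $J(\alpha,\beta)$ subject to (B) and (C). By the last lemma it is a $\bZ[1/m]$-algebra. Put $\cO=\bZ[1/m,\zeta_m]$, and let $\cS$ be the set of field structures on $\hat M\sqcup\{0\}$ with the given multiplication. Jacobi sums satisfy (B) and (C) by \cite[\S 3]{Sno}, so they define a map $\Theta(M)\otimes\cO\to\cO^{\cS}$.

If $A$ is a connected $\cO$-algebra then $\Hom(M,A^*)=\hat M$. By Fourier inversion, \eqref{eq:plus} holds for a field structure if and only if $J$ is its Jacobi sum. Lemma~\ref{lem:FA} therefore shows that our map induces a bijection on $A$-valued points. Both rings are noetherian, hence finite products of connected $\cO$-algebras, so the map is an isomorphism.

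Since $\Theta(M)\ne0$, the set $\cS$ is non-empty. The element $r$ of the Galois group $(\bZ/m)^*$ permutes the factors of $\cO^{\cS}$ by conjugating addition by $x\mapsto x^r$. This action is transitive, because finite fields of the same order are isomorphic, and the stabilizer is $\langle p\rangle$. Galois descent along $\bZ[1/m]\to\cO$ now gives $\Theta(M)\cong\cO^{\langle p\rangle}=\Theta$, with the universal solution corresponding to $\JJ$.
\end{proof}

\section{Properties of beta functions}

From now on, identities between measurable functions are meant almost everywhere. We write $\hat f(\alpha)=\int_Gf(x)\alpha(x)\,dx$. An element $a\in V$ used as an argument of $J$ (or later of $\Gamma$) stands for $|\cdot|^a$.

Let $S\subset G$ and $\phi\colon S\to G$ be measurable, and define $x\oplus y=y\phi(x/y)$ when $x/y\in S$. Put
\begin{equation}\label{eq:j}
j_{\alpha,\beta}(t)=1_S(t)\,\alpha(t/\phi(t))\,\beta(1/\phi(t)).
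\end{equation}
Suppose that $j_{\alpha,\beta}$ is integrable for small $\alpha,\beta$, and let $J(\alpha,\beta)$ be its integral. Then $J$ is holomorphic, and
\begin{equation}\label{eq:jmult}
j_{\alpha,\beta}\,j_{\alpha',\beta'}=j_{\alpha\alpha',\beta\beta'},\qquad
\hat j_{\alpha,\beta}(\chi)=J(\alpha\chi,\beta\chi^{-1})\quad(\chi\in M).
\end{equation}
In particular $j_{\alpha,\beta}\in L^2(G)$. With $\omega=\alpha\beta\gamma$, we also have
\begin{equation}\label{eq:triple}
\begin{aligned}
J(\alpha,\beta)J(\alpha\beta,\gamma)&=\iint_D\alpha(x)\beta(y)\,\omega((x\oplus y)\oplus1)^{-1}\,dx\,dy,\\
J(\alpha,\beta\gamma)J(\beta,\gamma)&=\iint_{D'}\alpha(x)\beta(y)\,\omega(x\oplus(y\oplus1))^{-1}\,dx\,dy,
\end{aligned}
\end{equation}
where $D$ and $D'$ are the sets on which the triple sums are defined. To see this, use the variables $(x/y,x\oplus y)$ in the first integral and $(x/\phi(y),y)$ in the second.

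\begin{proposition}
The converse assertion of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
In each basic example, \eqref{eq:beta} converges absolutely when the real parts are small positive exponents. We apply the discussion above with $S=G'$. Condition (B) follows from \eqref{eq:triple}, and (A) follows from commutativity. Condition (C) then follows from \eqref{eq:jmult} and Plancherel's theorem. The required bound follows from Cauchy--Schwarz, since $\|j_{\alpha,\beta}\|_2^2=J(2\re\alpha,2\re\beta)$.
\end{proof}

\section{Initial analysis}

Theorem~\ref{thm:main} is a consequence of the next two propositions.

\begin{proposition}\label{prop:initial}
Let $J$ be a Jacobi function for an infinite group $M$, and assume $J\neq0$ if $\dim M>0$. Then $J$ is the beta function of a unique integrable addition law on a unique open subgroup $G'\subset G$. If $M$ is discrete then $G'=G$.
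\end{proposition}

\begin{proposition}\label{prop:laws}
Every integrable addition law on the dual of an abelian Lie group is isomorphic to a finite product of basic examples.
\end{proposition}

For part (a) of the theorem, note that no basic example is compact. We now prove Proposition~\ref{prop:initial} and begin the proof of Proposition~\ref{prop:laws}.

\begin{lemma}\label{lem:char}
Let $h$ be a holomorphic function on the small quasi-characters such that $h(\alpha\beta)=h(\alpha)h(\beta)$. Then $h=0$, or $h$ extends to a holomorphic character of $\cM$. Every such character is uniquely of the form $\alpha\mapsto\alpha(g)w(\alpha)$, where $g\in G$ and $w$ is a holomorphic character that is positive on $M$.
\end{lemma}

\begin{proof}
If $h(\alpha)=0$ then $h(\alpha\beta)=0$ for all small $\beta$, so $h$ vanishes on an open subset of each component. If $h$ has no zeros then $\mu\mapsto h(\alpha\mu)/h(\alpha)$ is a local homomorphism on a neighborhood of $M$, independent of $\alpha$, and it extends to $\cM=M\times V$. For the last statement, apply Pontryagin duality to $h/|h|$ on $M$.
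\end{proof}

\begin{lemma}
There are $S$ and $\phi$, unique up to null sets, such that $J(\alpha,\beta)=\int j_{\alpha,\beta}$ for small $\alpha,\beta$, with $j_{\alpha,\beta}$ as in \eqref{eq:j}. We have $S=S^{-1}$ and $\phi(t)=t\phi(1/t)$.
\end{lemma}

\begin{proof}
Taking $\alpha_3=\alpha_1$ and $\alpha_4=\alpha_2$ in (C), we see that $\chi\mapsto J(\alpha\chi,\beta\chi^{-1})$ is the Fourier transform of some $j_{\alpha,\beta}\in L^2(G)$. Its norm is bounded when the real parts lie in a compact set. Clearly $j_{\alpha\chi,\beta/\chi}=\chi j_{\alpha,\beta}$, and (A) and (C) give $j_{\alpha,\beta}j_{\alpha',\beta'}=j_{\alpha\alpha',\beta\beta'}$. In particular $j_{\alpha,\beta}$ is integrable, with integral $J(\alpha,\beta)$.

The map $(\alpha,\beta)\mapsto j_{\alpha,\beta}$ is locally bounded, and its pairings with a dense subset of $L^2(G)$ are holomorphic. It is therefore holomorphic. Using power series, we can choose representatives so that $h_t(\alpha,\beta)=j_{\alpha,\beta}(t)$ is holomorphic for almost every $t$. By Lemma~\ref{lem:char}, applied to $G^2$, almost every $h_t$ is either zero or a character of $\cM^2$. Let $S$ be the set where it is a character.

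For $\mu\in M^2$, the functions $h_t(\mu)^nj_{\alpha,\beta}(t)$ with $n\in\bZ$ are bounded in $L^2$. Hence $|h_t(\mu)|=1$ on $S$. Thus $h_t(\alpha,\beta)=\alpha(x_t)\beta(y_t)$ for some $x_t,y_t\in G$, and $x_t/y_t=t$ because $h_t(\chi,\chi^{-1})=\chi(t)$. Put $\phi(t)=1/y_t$. Uniqueness follows from \eqref{eq:jmult}. The last assertion holds because (A) gives $j_{\beta,\alpha}(t)=j_{\alpha,\beta}(1/t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:initial}]
Suppose $\dim M>0$. In \eqref{eq:triple}, keep $\omega$ fixed and twist $\alpha$ and $\beta$ by elements of $M$. By (B) and uniqueness of Fourier transforms, $D=D'$ and $\oplus$ is associative on this set.

Now $D'\subset\{y\in S\}$, while $D$ is $S\times S$ in the variables $(t,u)=(x/y,x\oplus y)$. Hence $S\subset\phi(t)S$ for almost all $t\in S$. Taking inverses shows that equality holds. Let $G'$ be the closed subgroup that stabilizes $S$ up to null sets. It contains $\phi(t)$, and hence $t=\phi(t)/\phi(1/t)$, for almost all $t\in S$. As $S$ is not null, $G'$ is open and $S=G'$. The resulting law on $G'$ is integrable, since restriction $V\to\Hom(G',\bR)$ is surjective.

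Suppose next that $M$ is discrete. Expanding $J^*$, as in \cite[Proposition 2.1]{Sno}, shows that (B) says that the two lines of \eqref{eq:triple} become equal after adding
\[
\delta(\alpha\beta)\big(\delta(\alpha)-J(\alpha,\alpha^{-1})\big)\qquad\text{and}\qquad\delta(\beta\gamma)\big(\delta(\gamma)-J(\gamma,\gamma^{-1})\big)
\]
respectively. These are the integrals of $\alpha(x)\beta(y)$ over $\{x/y\notin S\}$ and of $\alpha(x)\beta(y)\omega(x)^{-1}$ over $\{y\notin S\}$. Comparing Fourier transforms again, we find that $x=1$ almost everywhere on $\{x/y\notin S,\ y\notin S\}$. Points of $G$ have measure zero, so $G\setminus S$ is null. The added terms therefore vanish, and associativity follows as before.
\end{proof}

Now fix an integrable addition law on $G$. By \eqref{eq:triple}, its beta function satisfies
\begin{equation}\label{eq:cocycle}
J(\alpha,\beta)J(\alpha\beta,\gamma)=J(\alpha,\beta\gamma)J(\beta,\gamma).
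\end{equation}
We call the law \emph{non-degenerate} if $J$ does not vanish identically on any component of its domain.

\begin{lemma}\label{lem:reduce}
There is a compact subgroup $N\subset G$ such that $\oplus$ descends to a non-degenerate integrable addition law on $G/N$.
\end{lemma}

\begin{proof}
The components of the domain of $J$ are indexed by $\hat K\times\hat K$. Define a product on the set of symbols $[\chi]$, for $\chi\in\hat K$, together with an absorbing element $0$. We put $[\chi][\chi']=0$ if $J$ vanishes identically on the corresponding component, and $[\chi][\chi']=[\chi\chi']$ otherwise. This is commutative, it is associative by \eqref{eq:cocycle}, and $[1][1]=[1]$.

Let $\Sigma$ be the set of $\chi$ such that $[\chi]$ divides $[1]$. Then $\Sigma$ is a subgroup, and $[\chi][\chi']\neq0$ for $\chi,\chi'\in\Sigma$. Moreover $[\chi][\chi']=0$ if $\chi\chi'\in\Sigma$ and $\chi\notin\Sigma$. Let $N\subset K$ be the annihilator of $\Sigma$. If $\alpha,\beta$ are trivial on $N$, then \eqref{eq:jmult} shows that $\hat j_{\alpha,\beta}$ is supported on $N^\perp$. Thus $j_{\alpha,\beta}$ is $N$-invariant, and so $\phi$ descends. The beta function of $G/N$ is a restriction of $J$, and is non-degenerate.
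\end{proof}

If $G$ is compact we simply take $N=G$. Otherwise, \S\ref{s:char} and \S\ref{s:nondeg} determine $G/N$. We return to $G$ in \S\ref{s:deg}.

\section{The additive character}\label{s:char}

In this section and the next, $V\ne0$ and the law is non-degenerate. Given $\epsilon\in G$ with $\epsilon^2=1$, let $R$ be the set of non-zero $\eta\in L^\infty(G)$ such that
\[
|\eta|\le1,\qquad\eta(x\oplus y)=\eta(x)\eta(y),\qquad\overline{\eta(x)}=\eta(\epsilon x).
\]
Give $R$ the weak-$*$ topology. Then $R\cup\{0\}$ is compact and metrizable, so $R$ is locally compact. The group $G$ acts continuously on $R$ by $\eta_g(x)=\eta(gx)$. We aim to prove the following.

\begin{proposition}\label{prop:psi}
For a suitable $\epsilon$ there is $\psi\in R$, with trivial stabilizer in $G$, such that:
\begin{enumerate}[(a)]
\item For small $a$ and compact $Z\subset R$, the function $|g|^a$ is bounded on $\{g:\psi_g\in Z\}$.
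\item The set $R$ is closed under products, and the constant function $1$ is a limit of translates of $\psi$.
\item Let $\eta\in R$. For almost every $z\in G$ there is $w(z)\in G$ with $\eta\psi_z=\psi_{w(z)}$. For small $a$ and compact $U\subset G$, the integral $\int_U|w(z)|^{-a}dz$ is bounded independently of $\eta$.
\end{enumerate}
\end{proposition}

\begin{lemma}
The function $J$ has no zeros.
\end{lemma}

\begin{proof}
Call $\alpha$ bad if $J(\alpha,\cdot)$ vanishes identically on some component. By non-degeneracy, the bad set is meager. If neither $\alpha$ nor $\beta$ is bad, then the right side of \eqref{eq:cocycle}, as a function of $\gamma$, vanishes identically on no component. Hence $J(\alpha,\beta)\ne0$ and $\alpha\beta$ is not bad. Every small quasi-character is such a product $\alpha\beta$, so none is bad.
\end{proof}

For a function $h$ of a quasi-character, put $h^\dagger(\alpha)=\overline{h(\bar\alpha)}$. In the decomposition of Lemma~\ref{lem:char}, the operation $\dagger$ fixes $g$ and inverts $w$.

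\begin{lemma}
There are $\epsilon\in G$ with $\epsilon^2=1$ and a nowhere vanishing holomorphic function $\Gamma$ on the small quasi-characters such that
\[
\Gamma(\alpha)\Gamma(\beta)=J(\alpha,\beta)\Gamma(\alpha\beta),\qquad\Gamma^\dagger(\alpha)=\alpha(\epsilon)\Gamma(\alpha),\qquad|\Gamma(\alpha)|\le|\Gamma(\re\alpha)|.
\]
\end{lemma}

\begin{proof}
Trivialize the cotangent bundle of $\cM$ by translation, and let $E(\alpha,\beta)$ be the logarithmic differential of $J$ in the first variable. By \eqref{eq:cocycle}, we have $E(\alpha,\beta)+E(\alpha\beta,\gamma)=E(\alpha,\beta\gamma)$. Fix a small $\omega_0$. After shrinking $\Omega$, we can define a 1-form by $\vartheta(\alpha)=E(\alpha,\omega_0/\alpha)$, and then $E(\alpha,\beta)=\vartheta(\alpha)-\vartheta(\alpha\beta)$. By symmetry,
\[
d\log J=p_1^*\vartheta+p_2^*\vartheta-\mu^*\vartheta,
\]
where $p_1,p_2$ are the projections and $\mu$ is multiplication. Applying $d$ and taking the mixed terms gives $d\vartheta=0$. The formula also shows that the periods of $\vartheta$ on different components agree modulo $2\pi i\bZ$.

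Subtracting an invariant form from $\vartheta$ preserves the formula, so we may assume that all periods lie in $2\pi i\bZ$. Then $\vartheta=d\log\Gamma$ for some $\Gamma$. The ratio $J(\alpha,\beta)\Gamma(\alpha\beta)/\Gamma(\alpha)\Gamma(\beta)$ is locally constant, so it is a symmetric 2-cocycle on $\hat K$. It is a coboundary because $\bC^*$ is divisible. Rescaling $\Gamma$ on each component gives the first identity.

The function $\Gamma^\dagger$ satisfies the same identity. Hence $\Gamma^\dagger/\Gamma$ is a character $h(\alpha)=\alpha(\epsilon)w(\alpha)$, and $hh^\dagger=1$ gives $\epsilon^2=1$. Replacing $\Gamma$ by $w^{1/2}\Gamma$ gives the second identity. Finally, with $a=\re\alpha$,
\[
|\Gamma(\alpha)|^2=|J(\alpha,\bar\alpha)\Gamma(2a)|\le J(a,a)|\Gamma(2a)|=|\Gamma(a)|^2.\qedhere
\]
\end{proof}

For $f,g\in L^1(G)$, let $f*g\in L^1(G)$ be the push-forward of $f\otimes g$ under $\oplus$. This makes $L^1(G)$ a commutative Banach algebra. Write $\int_{(a)}$ for integration over $\{\re\alpha=a\}$. Suppose that $g\in C_c(G)$ and that $f|x|^{-a}$ is integrable for all small $a$. If $\alpha\beta=\omega$ then $\omega(x\oplus y)^{-1}=\alpha(x)^{-1}\beta(y)^{-1}j_{\alpha,\beta}(x/y)$. It follows that $(f*g)|x|^{-a}$ is integrable for small $a$, and Plancherel's theorem gives
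\begin{equation}\label{eq:conv}
\widehat{f*g}(\omega^{-1})=\int_{(a)}J(\alpha,\omega/\alpha)\,\hat f(\alpha^{-1})\,\hat g(\alpha/\omega)\,d\alpha
\end{equation}
whenever $a$ and $\re\omega-a$ are small.

Let $\cD$ be the span of the multiplicative convolutions of pairs of functions in $C_c(G)$. Let $\cA$ be the algebra generated by $\cD$ under $*$; it is dense in $L^1(G)$. For $f\in\cA$ put
\begin{equation}\label{eq:F}
\tilde f(\alpha)=\Gamma(\alpha)\hat f(\alpha^{-1}),\qquad\cF f(y)=\int_{(a)}\tilde f(\alpha)\alpha(y)^{-1}d\alpha .
\end{equation}
For $f\in\cD$ this integral converges absolutely, and it is independent of $a$ by Cauchy's theorem. By \eqref{eq:conv}, $\widetilde{f*g}$ is the convolution of $\tilde f$ and $\tilde g$ for $g\in\cD$. By induction, then, both properties hold for all $f\in\cA$, and $\cF$ is an algebra homomorphism from $\cA$ to the continuous functions on $G$. Putting $f^*(x)=\overline{f(\epsilon x)}$, we also have $\cF f^*=\overline{\cF f}$.

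\begin{lemma}
There is $\psi\in R$ such that $\cF f(y)=\int f(x)\psi(xy)\,dx$ for $f\in\cA$. Its stabilizer is trivial, and Proposition~\ref{prop:psi}{\rm(a)} holds.
\end{lemma}

\begin{proof}
Let $f\in\cA$ with $\|f\|_1\le1$. We claim that $|\cF f|\le1$. Fix a small $a$, and put $k=f*f^*$ and $u=|k|$. By Plancherel's theorem, $\cF(f^{*n})|y|^a$ is square integrable. Fourier inversion therefore gives
\[
\int|\cF f|^{2n}|y|^{2a}dy=\widetilde{k^{*n}}(2a)\le|\Gamma(2a)|\,m_n,\qquad m_n=\int u^{*n}|x|^{-2a}dx.
\]
Since $|x|^b*|x|^{b'}=J(b,b')|x|^{b+b'}$, every element of $\cA$ is bounded by a multiple of $|x|^b$, for each small $b$. Hence
\[
\int u(y)|x\oplus y|^{-2a}dy\le C\int|y|^a|x\oplus y|^{-2a}dy=CJ(a,a)|x|^{-a}.
\]
By Cauchy--Schwarz, $m_{n+1}\le CJ(a,a)m_n^{1/2}$. Thus $m_n$ is bounded, and the claim follows.

Consequently $f\mapsto\cF f(1)$ extends to a multiplicative functional on $L^1(G)$, given by some $\psi$ with $|\psi|\le1$. Translating $f$ gives the stated formula. We have $\psi\ne0$ since $\Gamma\neq0$, and $\cF f^*=\overline{\cF f}$ then shows that $\psi\in R$. If $\psi_g=\psi$ then $\alpha(g)\tilde f(\alpha)=\tilde f(\alpha)$ for all $f$ and all small $\alpha$, so $g=1$.

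For (a), note that $|\int f\psi_g|=|\cF f(g)|\le C|g|^{-a}$ for $f\in\cD$, by \eqref{eq:F}. Each point of $R$ has a neighborhood on which the pairing with some $f\in\cD$ is bounded away from zero.
\end{proof}

\begin{lemma}
Proposition~\ref{prop:psi}{\rm(b)} holds.
\end{lemma}

\begin{proof}
Let $\eta,\eta'\in R$. The map $(x,y)\mapsto(x^2/(x\oplus y),\,xy/(x\oplus y))$ preserves Haar measure, and the sum of its two coordinates is $x$. So $\eta(x)\ne0$ implies $\eta(xy/(x\oplus y))\ne0$. Similarly $\eta'(y)\ne0$ implies $\eta'(xy/(x\oplus y))\ne0$. Thus $\eta\eta'\ne0$.

Give $u\in G$ the probability density $j_{b,a}/J(b,a)$. The law of $1/\phi(u)$ has Fourier transform
\[
\chi\mapsto\frac{J(b,\chi|\cdot|^a)}{J(b,a)}=\frac{\Gamma(\chi|\cdot|^a)\,\Gamma(a+b)}{\Gamma(\chi|\cdot|^{a+b})\,\Gamma(a)},
\]
which tends to $1$ as $b\to0$. Hence $1$ is in the essential range of $\phi$. Since $\psi\psi_u=\psi_{\phi(u)}$ for almost all $u$, there are $u_n$ with $\psi_{u_n}\to1$ locally in measure on $E=\{\psi\ne0\}$. Then $\psi_{u_n/g}\to1$ on $gE$, for any $g\in G$.

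For almost all $g_1,\dots,g_l$, with sum $g$, we have $\psi_g=\prod_i\psi_{g_i}$. Translating by $1/(gg_i)$ shows that $g_iE\subset gE$. We can therefore choose $g$ so that $gE$ covers a given compact set up to arbitrarily small measure. The result follows.
\end{proof}

For $\eta\in R$ and $f\in L^1(G)$, put $\cF_\eta f(y)=\int f(x)\eta(xy)\,dx$. Fix an approximate identity $(g_n)$ for multiplicative convolution, consisting of real functions in $\cD$. Say that $\eta$ \emph{decays} if $\cF_\eta g_n\cdot|y|^a$ is integrable for all $n$ and all small $a$. We will use the following observation. If the convex hull of a finite set $B\subset V$ contains $a$ in its interior, then
\begin{equation}\label{eq:min}
\int_G\min_{b\in B}|y|^{a-b}\,dy<\infty .
\end{equation}
In particular $\psi$ decays, by \eqref{eq:F}.

\begin{lemma}\label{lem:unique}
If $\eta\in R$ decays then it is a translate of $\psi$.
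\end{lemma}

\begin{proof}
Call $f\in L^1(G)$ good if $f|x|^{-a}$ and $\cF_\eta f\cdot|y|^a$ are integrable for all small $a$. Take the Mellin transform of the identity $\int f(x)\cF_\eta g_n(xy)dx=\int g_n(x)\cF_\eta f(xy)dx$. This shows that there is a holomorphic function $\Gamma_\eta\not\equiv0$ with
\[
\widehat{\cF_\eta f}(\alpha)=\Gamma_\eta(\alpha)\hat f(\alpha^{-1})
\]
for all good $f$. We have $\Gamma_\psi=\Gamma$, and $\Gamma_\eta^\dagger(\alpha)=\alpha(\epsilon)\Gamma_\eta(\alpha)$ since $\eta\in R$.

Let $f,g$ be translates of $g_n$. Then $\cF_\eta(f*g)=\cF_\eta f\cdot\cF_\eta g$, so $f*g$ is good. Computing the Mellin transform of this product by Plancherel's theorem, and using \eqref{eq:conv}, we obtain
\[
\int_{(a)}\big[\Gamma_\eta(\alpha)\Gamma_\eta(\omega/\alpha)-J(\alpha,\omega/\alpha)\Gamma_\eta(\omega)\big]\hat f(\alpha^{-1})\hat g(\alpha/\omega)\,d\alpha=0,
\]
with absolute convergence. Since $f$ may be translated arbitrarily, the integrand vanishes. Letting $n\to\infty$, we see that the bracket vanishes.

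Thus $\Gamma_\eta/\Gamma$ is a character fixed by $\dagger$. By Lemma~\ref{lem:char} it is $\alpha\mapsto\alpha(w)^{-1}$ for some $w\in G$. Hence $\Gamma_\eta=\Gamma_{\psi_w}$, and so $\eta=\psi_w$.
\end{proof}

\begin{lemma}
Proposition~\ref{prop:psi}{\rm(c)} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:F} and Plancherel's theorem, for small $b$ we have
\[
\int|\cF_\psi f|^2|y|^{2b}dy\le|\Gamma(b)|^2\int|f|^2|x|^{-2b}dx
\]
for $f\in\cD$. By approximation, this holds for all bounded $f$ of compact support. Now $\cF_{\eta\psi_z}g_n(y)=\cF_\psi(g_n\eta_y)(yz)$ and $|g_n\eta_y|\le|g_n|$. So Cauchy--Schwarz gives
\[
\int_U|\cF_{\eta\psi_z}g_n(y)|\,dz\le C_b|y|^{-b},
\]
with $C_b$ independent of $\eta$ and $y$. By \eqref{eq:min},
\[
\int_U\int_G|\cF_{\eta\psi_z}g_n(y)|\,|y|^a\,dy\,dz\le C,
\]
with $C$ independent of $\eta$. Using a countable dense set of exponents $a$ and H\"older's inequality, we conclude that $\eta\psi_z$ decays for almost all $z$. By Lemma~\ref{lem:unique} it equals some $\psi_{w(z)}$. The inner integral is then $|w(z)|^{-a}\int|\cF g_n||y|^ady$, which gives the bound.
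\end{proof}

\section{The non-degenerate case}\label{s:nondeg}

By a \emph{tropical semi-field} we mean $\bR_{\ge0}$ or $\{0\}\cup2^{\bZ}$, with $\max$ as addition. This section establishes the following.

\begin{proposition}\label{prop:nondeg}
There is an isomorphism $G\cong F_1^*\times\dots\times F_k^*$ carrying $\oplus$ to addition, where each $F_i$ is a local field, the usual semi-field $\bR_{\ge0}$, or a tropical semi-field.
\end{proposition}

We now write $R$ additively. We denote its elements by letters such as $r$, and the corresponding functions by $\psi_r$. Thus $\psi_{r+r'}=\psi_r\psi_{r'}$, and $\psi_0$ is the constant function $1$. We identify $g\in G$ with the element of $R$ whose function is $\psi_g$, and write $gr$ for the action. Then $x\oplus y=x+y$ for almost all $x,y\in G$. By Proposition~\ref{prop:psi}(b,c), every $r+z$ is a limit of elements of $G$ and $0$ is a limit of such $z$, so $G$ is dense in $R$. We write $r_n\to\infty$ if $r_n$ eventually leaves every compact subset of $R$.

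Fix a small $a_0$. We will use two facts about compactness in $G$.
\begin{enumerate}[(i)]
\item If $|x|^{-a_0}$, and $|x|^a$ for every small $a$, are bounded on a subset of $G$, then this subset is relatively compact. Indeed, $|x|^v=|x|^{a_0+v}|x|^{-a_0}$ is bounded on it for all $v$ near $0$.
\item Let $(r_n)$ be a sequence in $R$. For almost all $z$, every $r_n+z$ lies in $G$, and $|r_n+z|^{-a_0}$ is bounded along a subsequence. This follows from Proposition~\ref{prop:psi}(c) and Fatou's lemma.
\end{enumerate}
Combining these with Proposition~\ref{prop:psi}(a), we obtain:
\begin{enumerate}[(i),resume]
\item If $r_n\to r$ in $R$ then, for almost all $z$, a subsequence of $r_n+z$ converges in $G$ to $r+z$.
\end{enumerate}

\begin{lemma}\label{lem:strong}
If $r_n\to r$ in $R$ then $\psi_{r_n}\to\psi_r$ in $L^1_{\rm loc}(G)$. Hence addition is continuous. If $r_n\to\infty$ and $r'_n$ converges then $r_n+r_n'\to\infty$.
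\end{lemma}

\begin{proof}
By (iii), for almost all $z$, a subsequence of $\psi_{r_n}\psi_z$ converges in $L^1_{\rm loc}$. This subsequence of $\psi_{r_n}$ then converges locally in measure on $\{\psi_z\ne0\}$. A diagonal argument with a dense sequence of elements $z$ gives a subsequence that converges locally in measure on $G$. This applies to every subsequence, which proves the first claim. The others follow, since $r_n\to\infty$ means that $\psi_{r_n}\to0$ in the weak-$*$ sense.
\end{proof}

\begin{lemma}
The action of $G$ extends to a continuous multiplication on $R$, making $R$ a commutative semi-ring.
\end{lemma}

\begin{proof}
Suppose $x_n\in G$ tends to $r$ in $R$, and $r_n'\to r'$. We show that $x_nr_n'$ has a limit in $R$ depending only on $(r,r')$. If $x,z,x+z\in G$ then $xr''+zr''=(x+z)r''$. This holds for $r''\in G$, and hence for all $r''\in R$ by density.

Let $\eta$ be a weak-$*$ limit point of $\psi_{x_nr'_n}$. We have $\psi_{x_nr_n'}\psi_{zr_n'}=\psi_{(x_n+z)r_n'}$. By (iii) and Lemma~\ref{lem:strong}, it follows that $\eta\,\psi_{zr'}=\psi_{(r+z)r'}$ for almost all $z$. These equations determine $\eta$ and show that it is non-zero. Thus multiplication extends continuously, and the semi-ring identities follow by density.
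\end{proof}

Let $U$ be a compact neighborhood of $0$ in $R$, and put $O=\{r:rU\subset U\}$. This is a closed multiplicative submonoid and a neighborhood of $0$. It is compact, since $Og\subset U$ for $g\in G\cap U$. The sets $gO$, with $g\in G$, form a neighborhood basis at $0$.

Choose a compact symmetric generating set $B\ni1$ of $G$, and choose $\pi\in G$ so close to $0$ that $\pi B\subset O$. Then $\pi^nB^n\subset O$, so $\pi^n\to0$. It follows that $\pi^nZ\to0$ uniformly for compact $Z\subset R$, and that $\pi^{-n}Z\to\infty$ uniformly if also $0\notin Z$. Every non-zero $\pi^{\bZ}$-orbit meets the compact set $Y=O\setminus\pi\,{\rm int}(O)$, which does not contain $0$.

\begin{lemma}\label{lem:reduced}
If $r^2=0$ then $r=0$.
\end{lemma}

\begin{proof}
Choose $l\ge0$ with $O+O\subset\pi^{-l}O$. Suppose $s^2=0$ and $1+s\in G$. Then $(1+s)^{2^n}=1+2^ns$ lies in $\pi^{-ln-l'}O$, with $l'$ independent of $n$. For small $a$, Proposition~\ref{prop:psi}(a) shows that $|1+s|^{2^na}$ grows at most exponentially in $n$. Hence $|1+s|^a\le1$.

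Apply this to $s=\pi^{-n}r/z$. We get $|\pi^{-n}r+z|^a\le|z|^a$ for almost all $z$. By (i) and (ii), for some $z$ a subsequence of $\pi^{-n}r+z$ converges. If $r\ne0$ this contradicts Lemma~\ref{lem:strong}.
\end{proof}

\begin{lemma}\label{lem:split}
Let $f\ne0$ be an idempotent of $R$. There are idempotents $e\ne0$ and $f'$, with $e+f'=f$ and $ef'=0$, such that $F=eR$ is a semi-field. Moreover $F^*$ is a locally compact group of the form $\bR\times K'$ or $\bZ\times K'$, with $K'$ compact.
\end{lemma}

\begin{proof}
By compactness of $Y$, there is a minimal closed $G$-stable subset $F\subset fR$ containing a non-zero element. By density, $RF\subset F$. Let $r\in F$ be non-zero. The annihilator of $r$ in $F$ is closed and $G$-stable, and it does not contain $r$ by Lemma~\ref{lem:reduced}. So it is $\{0\}$. Therefore $rF=\{0\}\cup\pi^{\bZ}r(Y\cap F)$ is closed, and so equals $F$. Thus $F^*=F\setminus\{0\}$ is a group. If $e$ is its identity element then $F=eR$.

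The group $F^*$ is locally compact, and its multiplication is continuous, so it is a topological group by Ellis' theorem. The element $\pi e$ generates a discrete cocompact infinite subgroup. This gives the structure of $F^*$, and shows that inversion exchanges $0$ and $\infty$.

Choose $z$ so that $r_n=\pi^{-n}e/z$ satisfies $1+r_n\in G$ for all $n$. We have
\[
1=(1+r_n)^{-1}+r_n(1+r_n)^{-1}.
\]
The second term equals $(e+r_n^{-1})^{-1}$, with inverses taken in $F$, and so tends to $e$. By Lemma~\ref{lem:strong}, the first term has a limit point $e'$, and $e+e'=1$. Also $e(1+r_n)^{-1}=(e+r_n)^{-1}\to0$, so $ee'=0$. Hence $e'$ is idempotent, and we take $f'=fe'$.
\end{proof}

\begin{lemma}\label{lem:types}
The semi-field $F$ is of one of the types in Proposition~\ref{prop:nondeg}.
\end{lemma}

\begin{proof}
For $s>0$ define $[s]\colon R\to R$ by $\psi_{[s]r}=|\psi_r|^s$. This map is continuous and $G$-equivariant, so $[s](rr')=r[s]r'$. Put $c_s=[s]e\in F$, and let $c_0=\lim_{s\to0}c_s$, which corresponds to the indicator function of $\{\psi_e\ne0\}$. Then $c_s+c_{s'}=c_{s+s'}$ and $c_sc_{s'}=c_{ss'}$. In particular $c_0$ and $c_1$ are idempotent, so each is $0$ or $e$.

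If $c_1=0$ then $|\psi_e|=1$, so $e+\epsilon e=0$. Thus $F$ is a field, which is locally compact and not discrete. Suppose from now on that $c_1=e$. Then $0\le\psi_r\le1$ for $r\in F$, so a sum of elements of $F$ vanishes only if each term does.

If $c_0=0$ then $(s,r)\mapsto c_sr+c_{1-s}$, for $0\le s\le1$, is a contraction of $F^*$. Hence $F^*\cong\bR$. The non-trivial continuous homomorphism $s\mapsto c_s$ from $\bR_{>0}$ to $F^*$ is therefore an isomorphism, and $F\cong\bR_{\ge0}$.

If $c_0=e$ then $e+e=e$, so addition is the join for a closed partial order on $F^*$. Cancelling in $(e+x)^n(e+x^n)=(e+x)^{2n}$ gives $(e+x)^n=e+x^n$. For $x\in K'$, the powers of $y=e+x$ are thus relatively compact in $F^*$, and so accumulate at $e$. As $e\le y\le y^n$, we get $y=e$, that is, $x\le e$. The same holds for $x^{-1}$, so $K'=1$. Finally, $\{x\ge e\}$ is a non-trivial closed subsemigroup of $\bR$ or $\bZ$ that is closed under taking roots and contains no non-trivial subgroup. It is therefore a half-line, and $F$ is tropical.
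\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
Applying Lemma~\ref{lem:split} repeatedly gives $R\cong F_1\times\dots\times F_k\times f_kR$. The image of $G$ in $\prod F_i^*$ is dense, and each $F_i^*$ has a non-trivial homomorphism to $\bR$. Hence $k\le\dim V$, so the process stops, with $R\cong\prod F_i$. The continuous injection $G\to\prod F_i^*$ has dense image. It is proper, by (i) and Proposition~\ref{prop:psi}(a) applied to $x$ and $x^{-1}$. It is therefore an isomorphism, and Lemma~\ref{lem:types} finishes the proof.
\end{proof}

\section{The degenerate case}\label{s:deg}

By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:nondeg}, the following result completes the proof of Proposition~\ref{prop:laws}, and hence of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:deg}
Let $R=F_1\times\dots\times F_k$, where $k\ge0$ and the $F_i$ are as in Proposition~\ref{prop:nondeg}. Suppose that $N\subset G$ is compact, that $G/N=R^*$, and that $\oplus$ is an addition law on $G$ lifting the addition of $R$. Then $G$ is a product of basic examples.
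\end{proposition}

Write $\bar x$ for the image of $x$ in $R^*$. For $t\in R^*$, let $P_t$ be the law of $\phi(x)$, where $x$ is uniformly distributed in the $N$-coset above $t$. For $\omega\in M$, put $A_\omega(t)=\int\omega\,dP_t$ and $\Phi=\omega\circ\phi$. The identity $1\oplus(x\oplus xy)=(1\oplus x)\oplus xy$ reads
\begin{equation}\label{eq:assoc}
\phi(x\phi(y))=\phi(x)\,\phi(y/\phi(1/x)).
\end{equation}
Averaging over the coset of $y$ gives
\begin{equation}\label{eq:avg}
\int\Phi(xg)\,dP_u(g)=\Phi(x)\,A_\omega\big(u\bar x/(1+\bar x)\big).
\end{equation}
Averaging also over the coset of $x$, and changing variables, gives
\begin{equation}\label{eq:circ}
A_\omega(t+u+tu)=A_\omega(t)A_\omega(u).
\end{equation}

\begin{lemma}\label{lem:A}
Either $A_\omega=0$, or $A_\omega(t)=\prod_iA_{\omega,i}(t_i)$, where each factor has one of two forms:
\begin{enumerate}[(a)]
\item $\xi(1+t_i)$, where $\xi$ is a quasi-character of $F_i^*$ with $|\xi(1+t_i)|\le1$;
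\item the indicator function of $\{t_i\le\tau\}$, where $F_i$ is tropical and $0<\tau\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:circ}, $A_\omega$ is a multiplicative functional on $L^1(R^*)$, for the convolution defined by $t\circ u=t+u+tu$. This algebra contains the tensor product of the algebras $L^1(F_i^*)$ as a dense subalgebra, so a non-zero functional factors. We may thus assume $k=1$.

If $F_1$ is a field or $\bR_{\ge0}$, the substitution $t\mapsto1+t$ turns $\circ$ into multiplication, on $F_1^*$ or on $(1,\infty)$ respectively. This gives (a). If $F_1$ is tropical then $\circ$ is $\max$ on $\{t\le1\}$ and is multiplication on $\{t>1\}$, and $t\circ u=u$ for $t\le1<u$. We get (b) if $A_\omega$ vanishes on $\{t>1\}$, and (a) otherwise.
\end{proof}

Each factor tends to $1$ as $t_i\to0$. Either it is $\xi(1+t_i)$ with $\xi$ unitary, or it tends to $0$ as $t_i\to\infty$. For $\xi$ in the open subgroup $N^\perp\subset M$, we have $A_{\omega\xi}(t)=A_\omega(t)\xi(1+t)$. As $\hat N$ is countable, the formulas of the lemma hold outside a single null set, for all $\omega$ at once.

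\begin{lemma}
No $A_\omega$ is zero.
\end{lemma}

\begin{proof}
Let $t\to0$ outside the null set. The Fourier transform of $P_t$ tends to the indicator function of $\{\omega:A_\omega\ne0\}$, which is continuous. By L\'evy's continuity theorem, $P_t$ tends to an idempotent probability measure, that is, to the Haar measure of a compact subgroup. Hence $1$ is in the essential range of $\phi$.

Suppose $A_\omega=0$. By \eqref{eq:avg}, $\int\Phi(xg)\,dP_u(g)=0$. Decompose $\Phi$ under $N$. If its $\chi$-component is non-zero, this equation forces $A_{\omega'}=0$ for the extensions $\omega'\in M$ of $\chi$. Hence also $\int\Phi(y/g)\,dP_u(g)=0$. By \eqref{eq:assoc},
\[
\int_N\Phi(xn\phi(y))\,\overline{\Phi(xn)}\,dn=\int\Phi(y/g)\,dP_{1/\bar x}(g)=0.
\]
Let $U\subset G$ be an $N$-invariant compact set of positive measure. The continuous function $g\mapsto\int_U\Phi(xg)\overline{\Phi(x)}\,dx$ then vanishes on the essential range of $\phi$. But it is positive at $g=1$.
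\end{proof}

For $\zeta\in\hat N$, choose an extension $\omega\in M$, and put $p_\zeta=|A_\omega|^2$. For $\chi\chi'=\zeta$, put
\[
\theta_{\chi,\chi'}(\bar x,\bar y)=\Big|\iint_{N^2}\omega(nx\oplus n'y)\,\overline{\chi(n)\chi'(n')}\,dn\,dn'\Big|^2.
\]
These functions do not depend on $\omega$. The function $\theta_{\chi,\chi'}$ is invariant under simultaneous scaling of its arguments, and $\theta_{\chi,\chi'}(x,y)=\theta_{\chi',\chi}(y,x)$. For $x,y,r\in R^*$ we have
\begin{gather}
\sum_{\chi\chi'=\zeta}\theta_{\chi,\chi'}(x,y)=1,\qquad\theta_{\zeta,1}(x,y)=p_\zeta(y/x),\label{eq:parseval}\\
\theta_{\chi,\chi'}(x,y)\,p_\zeta\big(r/(x+y)\big)=p_\chi(r/x)\,\theta_{\chi,\chi'}(x+r,y).\label{eq:theta}
\end{gather}
The first identity is Parseval's. For \eqref{eq:theta}, lift $x,y,r$ to $G$, and compute the $(\chi,\chi',1)$ Fourier coefficient of $\omega(x\oplus y\oplus r)$ on $N^3$, using the groupings $(x\oplus y)\oplus r$ and $(x\oplus r)\oplus y$.

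\begin{lemma}
It suffices to prove Proposition~\ref{prop:deg} for $k\le1$.
\end{lemma}

\begin{proof}
Write $R=R_1\times R_2$, and factor $A_\omega=A_{\omega,1}A_{\omega,2}$ and $p_\zeta=p_{\zeta,1}p_{\zeta,2}$ accordingly. We claim that each $\zeta\in\hat N$ is a product $\chi\chi'$ with $p_{\chi,2}=1$ and $p_{\chi',1}=1$. Apply \eqref{eq:theta} in each variable, and use \eqref{eq:circ} and \eqref{eq:parseval}. This gives
\[
p_\zeta\Big(\frac{r+r'}{x+y}\Big)=\sum_{\chi\chi'=\zeta}p_\chi(r/x)\,p_{\chi'}(r'/y)\,\theta_{\chi,\chi'}(x+r,y+r').
\]
Take $x=(x_1,\pi_2^nx_2)$ and $y=(\pi_1^ny_1,y_2)$, where $\pi_j\in R_j^*$ satisfies $\pi_j^n\to0$. Let all coordinates of $x_1,x_2,y_1,y_2,r,r'$ be independent and random, with laws equivalent to Haar measure, and take expectations.

As $n\to\infty$, the left side stays bounded away from $0$, since $p_\zeta$ is close to $1$ near $0$. The law of $(x+r,y+r')$ converges in total variation, as one checks in each $F_i$. By \eqref{eq:parseval}, the tails of the sum are therefore uniformly small, so some term does not tend to $0$. For this term $p_{\chi,2}=1$, since otherwise $p_\chi(r/x)\to0$. Similarly $p_{\chi',1}=1$. This proves the claim.

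Put $M_1=\{\omega:A_{\omega,2}=1\}$ and $M_2=\{\omega:A_{\omega,1}=1\}$. For almost all $u\in R_2^*$, the measures $P_{(t,u)}$ converge as $t\to0$ to a probability measure $P'_u$ with Fourier transform $\omega\mapsto A_{\omega,2}(u)$. Thus $M_1$ is the annihilator of the supports of the $P'_u$, for $u$ in any sufficiently small conull set. In particular $M_1$ is a closed subgroup, and likewise so is $M_2$.

If $\omega\in M_1\cap M_2$ then $\omega\circ\phi=1$, so $\omega=1$ because $t=\phi(t)/\phi(1/t)$. The intersection $M_j\cap N^\perp$ is the dual of $R_j^*$. If $p_{\chi,2}=1$ then, twisting by a character of $R_2^*$, we can extend $\chi$ to an element of $M_1$; and similarly for $M_2$. The claim now gives $M=M_1\times M_2$. Dually $G=G_1\times G_2$, where $G_j$ is an extension of $R_j^*$ by a compact group.

Let $\omega\in M_1$. Letting the first coordinate of $u$ tend to $0$ in \eqref{eq:avg} gives $\int\Phi(xg)\,dP'_u(g)=\Phi(x)$. As $|\Phi|=1$, it follows that $\Phi$ is invariant under the supports of the $P'_u$, and hence under $M_1^\perp=G_2$. The same holds with the indices exchanged. So the law on $G$ is a product of laws on $G_1$ and $G_2$, and we conclude by induction on $k$.
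\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deg}]
Assume $k\le1$. By \eqref{eq:parseval}, for $\zeta\ne1$ we have
\begin{equation}\label{eq:bessel}
p_\zeta(t)+p_\zeta(1/t)\le1.
\end{equation}
If $k=0$ or $R$ is a field then $p_\zeta=1$ for all $\zeta$, so $N=1$. If $R^*=2^{\bZ}$ then $N$ is an open subgroup closed under $\oplus$, so $N=1$ by the case $k=0$. Two cases remain.

\emph{Suppose $R$ is the usual semi-field $\bR_{\ge0}$.} Then $p_\zeta(t)=(1+t)^{-\kappa(\zeta)}$, and \eqref{eq:bessel} gives $\kappa(\zeta)\ge1$ for $\zeta\neq1$. By \eqref{eq:theta} and symmetry, $\theta_{\chi,\chi'}(x,y)$ is a constant multiple of $x^{\kappa(\chi)}y^{\kappa(\chi')}(x+y)^{-\kappa(\chi\chi')}$. By scaling invariance, it vanishes unless $\kappa(\chi\chi')=\kappa(\chi)+\kappa(\chi')$.

If $N\ne1$, choose $\zeta\ne1$ with $\kappa(\zeta)<2\inf_{\chi\ne1}\kappa(\chi)$, and let $\omega$ extend $\zeta$. Only the terms $(\zeta,1)$ and $(1,\zeta)$ occur in \eqref{eq:parseval}. So for almost all $x,y\in G$ we have
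\[
\omega(nx\oplus y)=X\zeta(n)+X'
\]
as a function of $n\in N$, with $X,X'\ne0$. This function has constant modulus, so $\re(X\overline{X'}\zeta(n))=0$ for all $n$. Hence $\zeta$ is real valued. Since $N^\perp\cong\bR$ is divisible, we can take $\omega$ to be real valued too. Then $X$ and $X'$ are real, so $XX'=0$, a contradiction. Thus $N=1$.

\emph{Suppose $R$ is the tropical semi-field $\bR_{\ge0}$.} By \eqref{eq:bessel}, if $\omega$ restricts to $\zeta\ne1$ then $A_\omega$ is the indicator function of $\{t\le\tau(\zeta)\}$, for some $\tau(\zeta)\le1$. Suppose $\tau(\zeta)<1$. For almost all $(x,y)$ with $\tau(\zeta)<x/y<1$ we have $\theta_{1,\zeta}(x,y)=0$. So $\theta_{\chi,\zeta/\chi}(x,y)>0$ for some $\chi\ne1$. Taking $r<x$ in \eqref{eq:theta} gives $p_\zeta(r/y)=p_\chi(r/x)$ for almost all such $r$. Hence $\tau(\zeta)y=\tau(\chi)x$. This confines $x/y$ to a countable set, a contradiction.

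Therefore $A_\omega(t)=1$ for $t<1$ and all $\omega\in M$. That is, $\phi(x)=1$ whenever $\bar x<1$. The homomorphism $G\to\bR_{>0}$ splits, and so $G$ is basic example (4).
\end{proof}

\end{document}
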